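\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\Bleq}{\leq_B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A Direct Reduction of Planar Arc-connection to the Vitali Equivalence Relation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hevessy, Uyar and Vejnar proved that the arc-connection relation on any $G_\delta$ subset of the plane is Borel reducible to the Vitali equivalence relation $E_0$. We give a short direct proof. The reduction records where the arcs starting at a point first enter a shrinking sequence of balls. The proof uses no treeings, no hyperfiniteness theorem and no classification of arc components. The theorem of Debs and Saint Raymond that the relation is Borel is obtained as a consequence instead of being assumed.
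\end{abstract}

\section{Introduction}

For a Polish space $X$, the \textit{arc-connection relation} is
\[
E_X^A=\{(x,y)\in X\times X: x=y \text{ or some arc in $X$ joins $x$ to $y$}\}.
\]
The class $[x]$ of a point $x$ is its \textit{arc component}. For compact subsets of $\R^3$, arc components need not be Borel \cite{KS}. For $G_\delta$ subsets of the plane, Becker and Pol \cite{BP} showed that the relation is Borel as soon as its classes are, and Debs and Saint Raymond \cite{DSR} showed that it is always Borel.

Hevessy, Uyar and Vejnar \cite{HUV} then found the optimal upper bound: \textit{if $X$ is a $G_\delta$ subset of the plane, then $E_X^A\Bleq E_0$.} Their proof, like the one in the earlier preprint \cite{U}, starts from the Borelness results of \cite{DSR} and sorts the arc components by their shape. For each rational strip, it builds a Borel graph of degree at most two on the arcs crossing the strip and quotes the hyperfiniteness of such graphs. The resulting reductions are transferred from arcs to points and glued together.

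We prove the same theorem (Theorem~\ref{thm:main}) as follows. Choose a point $p$ in the closure of each arc component. If $p$ lies in the component, it can serve as a representative. If not, travel from $x$ along an arc until it first enters the closed ball of radius $2^{-n}$ about $p$. In the absence of simple triods, at most two points can be reached in this way, and we call the smaller one $s_n(x)$. An arc in the component avoids all but finitely many of the balls, so
\[
x\,E_X^A\,y\iff s_n(x)=s_n(y)\text{ for all large }n.
\]
For large $n$, the point $s_n(x)$ is obtained from $s_{n+1}(x)$ by one of countably many Borel maps. This allows us to replace the points by integers, which gives the reduction. The lemma that makes $s_n$ Borel also serves for the countably many components that do contain a simple triod. Table~\ref{table} compares the two proofs. Only textbook results are quoted in ours.

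\begin{table}[h]
\centering
\caption{A Comparison of the Proofs}
\label{table}
\smallskip
{\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|}
\hline
 & in \cite{HUV} & here\\
\hline\hline
$E_X^A$ is Borel & quoted from \cite{DSR} & a consequence\\
\hline
trivial components form a Borel set & quoted from \cite{DSR} & not needed\\
\hline
points and simple closed curves & separate cases & no separate cases\\
\hline
main construction & treeings on sets of arcs & first entry points\\
\hline
passage to $E_0$ & hyperfiniteness theorems & an explicit code\\
\hline
\end{tabular}}
\end{table}

Several of the ideas come from earlier work. Bounding the number of arcs in a set without triods and then applying a projection theorem is a method of \cite{BP,DSR,HUV}. The use of the arc metric together with Moore's theorem in Proposition~\ref{prop:triodic} is due to Debs and Saint Raymond (see \cite{DSR,DSR2}). Shrinking neighbourhoods of an invariantly chosen limit point underlie the marker lemma of Slaman and Steel \cite{SS}. Lemma~\ref{lem:code} is a variant of the theorem of Dougherty, Jackson and Kechris that countable hypersmooth relations reduce to $E_0$ \cite[Theorems 5.1 and 7.1]{DJK}, and its proof uses ideas from theirs. Our contribution is the use of first entry points as complete invariants.

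\section{Preliminaries}

This section contains a criterion for reducibility to $E_0$ and the classical facts that we need.

\subsection{Borel Equivalence Relations}

\begin{Definition}
For equivalence relations $E$ and $E'$ on standard Borel spaces, $E\Bleq E'$ means that some Borel map $f$ satisfies $xEy\iff f(x)E'f(y)$ for all $x,y$. The relation $E_0$ is eventual equality on $2^\N$.
\end{Definition}

We do not require $E$ to be Borel in this definition, but $E\Bleq E_0$ implies that it is. For any countable set $\Omega$, eventual equality on $\Omega^\N$ is Borel reducible to $E_0$: send a sequence to the indicator function of its graph in the countable set $\N\times\Omega$.

\begin{Lemma}\label{lem:code}
Let $E$ be an equivalence relation on a standard Borel space $Y$. Suppose that $s_n,g_k:Y\to Y$, for $n,k\in\N$, are Borel maps such that for all $x,y\in Y$:
\begin{enumerate}
\item[(i)] $s_n(x)\,E\,x$ for all $n$;
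\item[(ii)] if $xEy$, then $s_n(x)=s_n(y)$ for all large $n$;
\item[(iii)] for all large $n$, there is $k$ with $s_n(x)=g_k(s_{n+1}(x))$.
\end{enumerate}
Then $E\Bleq E_0$.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is a Borel subset of $\R$ and that each map in the list $(g_k)$ occurs infinitely often. For a word $w=(w_1,\dots,w_l)$ of natural numbers, put $g_w=g_{w_1}\circ\dots\circ g_{w_l}$. Let $k_n(x)$ be the least $k\geq n$ with $s_n(x)=g_k(s_{n+1}(x))$, or $n$ if there is none. Define
\[
c_n(x)=\Bigl(k_n(x),\ \bigl(\lfloor n\cdot g_w(s_n(x))\rfloor\bigr)_w\Bigr),
\]
where $w$ runs over the finitely many words of length at most $n$ with letters at most $k_n(x)$. The maps $c_n$ are Borel and take values in a countable set. It therefore suffices to show that $xEy$ if and only if $c_n(x)=c_n(y)$ for all large $n$.

The forward implication follows from (ii), since $c_n(x)$ depends only on $n$, $s_n(x)$ and $s_{n+1}(x)$. For the converse, take $m$ so that for all $n\geq m$ we have $c_n(x)=c_n(y)$ and (iii) applies to both $x$ and $y$. Write $k_n=k_n(x)=k_n(y)$ for these $n$. For $n>m$, the word $w=(k_m,\dots,k_{n-1})$ satisfies
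\[
g_w(s_n(x))=s_m(x)\quad\text{and}\quad g_w(s_n(y))=s_m(y).
\]
As $(k_n)$ is unbounded, there are infinitely many $n>m$ with $k_n\geq k_m,\dots,k_{n-1}$. For each of them, $w$ is one of the words used in $c_n(x)=c_n(y)$, and so $|s_m(x)-s_m(y)|<1/n$. Hence $s_m(x)=s_m(y)$, and $xEy$ by (i).
\end{proof}

\subsection{Arcs and Triods}

We count $\{x\}$ as an arc from $x$ to $x$. A continuum is locally connected if and only if, for each $m\geq1$, it is a finite union of continua of diameter at most $1/m$, and such a continuum is arcwise connected \cite[Theorems 8.4 and 8.23]{N}. In particular, the image of a path from $x$ to $y$ contains an arc from $x$ to $y$.

\begin{Definition}
A \textit{simple triod} consists of three non-degenerate arcs, its \textit{legs}, which have a common endpoint and are otherwise pairwise disjoint. An arc component is \textit{triodic} if it contains a simple triod. The union of the triodic arc components of $X$ is denoted by $X_T$.
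\end{Definition}

Planarity is used only through the next theorem. We include its well-known short proof.

\begin{Theorem}[Moore \cite{M}]\label{thm:moore}
The plane does not contain uncountably many pairwise disjoint simple triods.
\end{Theorem}

\begin{proof}
For each triod choose three disjoint closed discs with rational centres and radii, each containing the free end of one leg and missing the other two legs. In an uncountable disjoint family, some three triods receive the same discs. Stop each of their nine legs where it first meets its disc, and continue along a radius to the centre of the disc. This embeds the graph $K_{3,3}$ in the plane, which is impossible.
\end{proof}

\subsection{Preliminary Results}

Let $X$ be a Polish space. We write $\mathcal K(X)$ for the Polish space of its non-empty compact subsets with the Vietoris topology. We write $\mathcal F(X)$ for the space of its non-empty closed subsets, with the Borel structure generated by the sets $\{F:F\cap U\neq\emptyset\}$ for open $U$.

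\begin{Theorem}[{\cite[Theorems 28.8, 15.1 and 12.13]{K}}]\label{thm:classical}
Let $X$ and $Z$ be Polish spaces.
\begin{enumerate}
\item[(a)] (Novikov) If $P\subset Z\times X$ is Borel and every section $P_z$ is compact, then the projection of $P$ to $Z$ is Borel.
\item[(b)] (Lusin--Souslin) A continuous injection $Z\to X$ has Borel range.
\item[(c)] (Kuratowski--Ryll-Nardzewski) Some Borel map $S:\mathcal F(X)\to X$ satisfies $S(F)\in F$ for all $F$.
\end{enumerate}
\end{Theorem}

The following fact is also standard (see \cite{BP}).

\begin{Lemma}\label{lem:arcs}
The set $\mathcal A=\{(x,y,J)\in X^2\times\mathcal K(X): J\text{ is an arc from $x$ to $y$}\}$ is Borel.
\end{Lemma}

\begin{proof}
Passing to a metrizable compactification, we may assume that $X$ is compact, so that its subcontinua form a compact subset of $\mathcal K(X)$. A continuum containing $x$ and $y$ is an arc from $x$ to $y$ exactly when it is locally connected and no proper subcontinuum contains both points. The first condition is $K_{\sigma\delta}$ by the characterization above, and the negation of the second is $K_\sigma$.
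\end{proof}

\section{Arc-connection Relation}

We first study entry points. We then treat the non-triodic components of an arbitrary Polish space, and finally the plane. Throughout, $X$ is a Polish space with a complete compatible metric $d\leq1$. Minima and maxima refer to the linear order on $X$ given by a fixed Borel isomorphism with a Borel subset of $\R$.

\begin{Definition}
Let $x\in X$ and $F\subset X$. An \textit{entry arc} from $x$ to $F$ is an arc $J\subset X$ from $x$ to a point $y$ such that $J\cap F=\{y\}$. The set of all such \textit{entry points} $y$ is denoted by $H(x,F)$.
\end{Definition}

If $F$ meets $[x]$ and has compact intersection with every arc, then $H(x,F)\neq\emptyset$, since we can stop an arc from $x$ at its first point in $F$. Moreover,
\begin{equation}\label{eq:same}
H(x,F)=H(x',F)\quad\text{whenever an arc missing $F$ joins $x$ to $x'$.}
\end{equation}
Indeed, the union of that arc with an entry arc from $x$ ending at $y$ contains an arc from $x'$ to $y$, which meets $F$ only in $y$.

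\begin{Lemma}\label{lem:entry}
Let $Y\subset X$ and $F\subset Y\times X$ be Borel. Suppose that for each $x\in Y$, the section $F_x$ has compact intersection with every arc and $[x]\setminus F_x$ contains no simple triod. Then $H(x,F_x)$ has at most two points for each $x\in Y$. Moreover, the set $\{x\in Y:[x]\cap F_x\neq\emptyset\}$ is Borel, and $\min H(x,F_x)$ and $\max H(x,F_x)$ are Borel functions of $x$ on this set.
\end{Lemma}

\begin{proof}
We claim that there are at most two entry arcs from $x$ to $F_x$. If $x\in F_x$, the only one is $\{x\}$. Otherwise, let $I,J$ be entry arcs, and let $I^\circ,J^\circ\subset[x]\setminus F_x$ be these arcs without their endpoints. Note that $J^\circ$ contains neither endpoint of $I$. Suppose that $J^\circ$ meets $I^\circ$. If $J^\circ$ also had a point outside $I$, then by following $J^\circ$ from that point until it first meets $I$, we would attach a third leg at a point of $I^\circ$ and get a simple triod in $I^\circ\cup J^\circ$. So $J\subset I$, and $I=J$ by symmetry. Thus $I^\circ\cap J^\circ=\emptyset$ whenever $I\neq J$. Short initial parts of three distinct entry arcs would now form a simple triod in $[x]\setminus F_x$, which proves the claim.

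Let $P$ be the set of all $(x,y,J)\in\mathcal A$ with $x\in Y$ and $J\cap F_x=\{y\}$. The last condition says that $y\in F_x$ and that the compact set
\[
\{z\in J\cap F_x: d(y,z)\geq 1/m\}
\]
is empty for every $m\geq1$. So $P$ is Borel by Lemma~\ref{lem:arcs} and Theorem~\ref{thm:classical}(a). By the claim, each section $P_x$ is finite. A second application of Theorem~\ref{thm:classical}(a) shows that $\{x\in Y:H(x,F_x)\cap B\neq\emptyset\}$ is Borel for every Borel $B\subset X$. To finish, take for $B$ the whole space and the half-lines of the order.
\end{proof}

\begin{Theorem}\label{thm:general}
Let $X$ be a Polish space and let $Y\subset X$ be a Borel set which is a union of non-triodic arc components. Then $E_X^A|_Y\Bleq E_0$.
\end{Theorem}

\begin{proof}
On $Y$, Lemma~\ref{lem:entry} applies to every Borel set $F$ with closed sections. Let $\mathcal B$ be the family of closed balls with positive rational radii and centres in a fixed countable dense set. By the lemma, $\{x\in Y:[x]\cap B\neq\emptyset\}$ is Borel for each $B\in\mathcal B$. Every open set is a union of such balls, so $x\mapsto\overline{[x]}$ is a Borel map from $Y$ to $\mathcal F(X)$. Put $p(x)=S(\overline{[x]})$, with $S$ as in Theorem~\ref{thm:classical}(c). The lemma applied to $F_x=\{p(x)\}$ shows that $\{x\in Y:p(x)\in[x]\}$ is Borel. Define
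\[
F_n(x)=\begin{cases}
\{p(x)\} & \text{if } p(x)\in[x],\\
\{z\in X: d(z,p(x))\leq2^{-n}\} & \text{otherwise.}
\end{cases}
\]
The closed set $F_n(x)$ meets $[x]$ and depends only on $n$ and $[x]$. By the lemma once more,
\[
s_n(x)=\min H(x,F_n(x))
\]
defines a Borel map $s_n:Y\to Y$. Let $(g_k)$ list the identity and the Borel maps
\[
z\mapsto s_n(\min H(z,B)),\qquad z\mapsto s_n(\max H(z,B))\qquad(n\in\N,\ B\in\mathcal B),
\]
each extended by the identity where $H(z,B)=\emptyset$.

We check the conditions of Lemma~\ref{lem:code}. Condition (i) is clear. If $p(x)\in[x]$, then every $s_n$ has the constant value $p(x)$ on $[x]$, which gives (ii) and (iii). So assume that $p(x)\notin[x]$. An arc from $x$ to any $y\in[x]$ then misses $p(x)$, and by compactness it misses $F_n(x)$ for all large $n$. Thus (ii) follows from \eqref{eq:same}.

For (iii), let $n$ be so large that $x\notin F_n(x)$. Put $z=s_{n+1}(x)\in F_n(x)$ and let $J$ be an arc from $z$ to $x$. Choose $v\in J\setminus\{x\}$ so that the part of $J$ from $v$ to $x$ misses $F_n(x)$. Then choose $B\in\mathcal B$ that contains $x$ and misses the part of $J$ from $z$ to $v$. The first point $u$ of $J$ in $B$ lies between $v$ and $x$, so $s_n(u)=s_n(x)$ by \eqref{eq:same}. It also belongs to $H(z,B)$, which has at most two points, so it is $\min H(z,B)$ or $\max H(z,B)$. Hence $s_n(x)=g_k(z)$ for some $k$.
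\end{proof}

It remains to deal with the triodic components. The next statement is from \cite{DSR}, and we deduce it from Lemma~\ref{lem:entry}.

\begin{Proposition}\label{prop:triodic}
A $G_\delta$ set $X\subset\R^2$ has only countably many triodic arc components, and each of them is Borel.
\end{Proposition}

\begin{proof}
Let $\delta(x,y)$ be the infimum of the $d$-diameters of paths in $X$ from $x$ to $y$, and let $\delta(x,y)=1$ if there is no such path. Then $\delta\geq d$ is a metric, called the \textit{arc metric}, in which the arc components are clopen. Every path $\gamma$ is $\delta$-continuous, because $\delta(\gamma(s),\gamma(t))\leq\diam\gamma([s,t])$ for $s\leq t$. The metric $\delta$ is also complete. Indeed, if $\delta(x_n,x_{n+1})<2^{-n}$ for all $n$, then $(x_n)$ has a $d$-limit $x$. Paths of diameter less than $2^{-n}$ from $x_n$ to $x_{n+1}$ concatenate to a path ending at $x$, whose tails show that $\delta(x_n,x)\leq2^{1-n}$.

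Take a maximal family of pairwise disjoint simple triods in $X$, and let $K$ be the $\delta$-closure of its union. The family is countable by Theorem~\ref{thm:moore}. Since paths are $\delta$-continuous, $K$ is $\delta$-separable and has compact intersection with every arc. By separability, $K$ meets only countably many arc components $C$. For each of them, $(K\cap C,\delta)$ is Polish, so $K\cap C$ is Borel in $X$ by Theorem~\ref{thm:classical}(b). Hence $K$ is Borel too.

By maximality, $X\setminus K$ contains no simple triod. So every triodic component $C$ meets $K$, and Lemma~\ref{lem:entry} applies with $Y=X$ and $F_x=K$. It shows that
\[
C=\{x\in X:[x]\cap K\neq\emptyset\text{ and }\min H(x,K)\in K\cap C\}
\]
is Borel.
\end{proof}

\begin{Theorem}\label{thm:main}
For every $G_\delta$ set $X\subset\R^2$, we have $E_X^A\Bleq E_0$. In particular, $E_X^A$ is Borel.
\end{Theorem}

\begin{proof}
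By Proposition~\ref{prop:triodic}, the triodic components form a finite or infinite list $C_0,C_1,\dots$ of distinct Borel sets. So $X\setminus X_T$ is Borel, and Theorem~\ref{thm:general} gives a Borel reduction $f:X\setminus X_T\to2^\N$ to $E_0$. Extend $f$ by sending the points of $C_j$ to the constant sequence with value $j+2$. This reduces $E_X^A$ to eventual equality on $\N^\N$, and hence to $E_0$.
\end{proof}

\begin{Remark*}
As noted in \cite{HUV}, it follows from \cite{So} that the Knaster continuum attains this bound.
\end{Remark*}

We also recover the theorem on general Polish spaces from \cite[Section 3]{HUV}, without its hypothesis that $E_X^A$ is Borel.

\begin{Corollary}
Let $X$ be a Polish space for which $X_T$ is Borel. If $X_T$ is empty, then $E_X^A\Bleq E_0$. Otherwise, $E_X^A\Bleq E_0\times E_X^A|_{X_T}$.
\end{Corollary}

\begin{proof}
Theorem~\ref{thm:general} gives a Borel reduction $f:X\setminus X_T\to2^\N$ to $E_0$, which settles the first case. In the second, fix $t\in X_T$. Send $x\notin X_T$ to $(f(x),t)$, and send $x\in X_T$ to $((2,2,\dots),x)$. Then reduce eventual equality on $3^\N$ to $E_0$ in the first coordinate.
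\end{proof}

\section{Questions}

It is asked in \cite{HUV} whether the relation of lying in a common continuum is Borel on every planar $G_\delta$ set, and whether it is then hypersmooth. Our argument does not answer this, since it relies on the linear order of an arc. Both answers would be positive if one could find maps satisfying conditions (i) and (ii) of Lemma~\ref{lem:code}.

\begin{Question}
Do such Borel maps $s_n$ exist for this relation on every $G_\delta$ set $X\subset\R^2$?
\end{Question}

\end{document}
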